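\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\al{\alpha}
\def\be{\beta}
\def\eps{\varepsilon}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\oH{\overline H}
\DeclareMathOperator{\Var}{Var}

\title{Invariance principles for functionals of linear processes\\ in critical regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n=\sum_{j\ge1}j^{-\be}\ell(j)\eps_{n-j}$, with $\ell$ slowly varying and i.i.d.\ innovations attracted to an $\al$-stable law, and let $S_N=\sum_{n\le N}[K(X_n)-\E K(X_n)]$. Xiong, Xu and Yu found finite-dimensional limits of $S_{[Nt]}$ in the critical regions I ($1<\al<2$, $\be=1$) and II ($\al\be=2$, $\be\ge1$), in the latter under restrictions on the slowly varying functions. We remove these restrictions and prove convergence in $D[0,1]$: to a stable process in the $M_1$ topology in Region I, and to Brownian motion in the $J_1$ topology in Region II. We locate the threshold for the scaling $\sqrt N$, which differs from the boundary between short and long memory. The function $K$ may grow at any power rate below $1/\be$. For $\al<2$ and $K$ of bounded variation, the innovations may be discrete.
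\end{abstract}

\section{Introduction}

Consider the linear process
\begin{equation}\label{lp}
X_n=\sum_{j=1}^\infty a_j\eps_{n-j},\qquad a_j=j^{-\be}\ell(j),
\end{equation}
where $\ell$ is positive and slowly varying. The $\eps_n$ are independent copies of a variable $\eps$ attracted to an $\al$-stable law, and $\E\eps=0$ if $\al>1$. For $0<\al<2$, attraction means that, as $x\to\infty$,
\begin{equation}\label{tail}
\P(\eps\le -x)=(\sigma_1+o(1))x^{-\al}h(x),\qquad \P(\eps>x)=(\sigma_2+o(1))x^{-\al}h(x),
\end{equation}
with $\sigma_1+\sigma_2>0$ and $h$ positive and slowly varying. For $\al=2$ it means that $U(x):=\E[\eps^2;|\eps|\le x]$ is eventually positive and slowly varying. This is weaker than \eqref{tail} with $\al=2$, which we assume only where we say so. Our subject is the partial sum process
\[
S_{[Nt]}=\sum_{n=1}^{[Nt]}\big[K(X_n)-\E K(X_n)\big].
\]

Put $H=h$ if $\al<2$ and $H=U$ if $\al=2$. As in \cite{XXY}, we say that \eqref{lp} has long memory when
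\begin{equation}\label{lm}
\sum_{j=1}^\infty a_j^{\al/2}H^{1/2}(a_j^{-1})=\infty,
\end{equation}
and short memory otherwise. The following is known, under various assumptions on $K$ and $\eps$.
\begin{itemize}
\item For $\al\be>2$ the scaling is $\sqrt N$ and the limit is Gaussian \cite{Hsing,PT,Wu}.
\item For $1<\al\be<2$ the limit is $\al$-stable if $\be<1$ \cite{KS} and $\al\be$-stable if $\be>1$ \cite{Hon,Sur}. Nonconstant slowly varying factors are treated in \cite{LXX}.
\item Unbounded $K$ are studied in \cite{BHP,SS} for symmetric stable noise. The recent invariance principle \cite[Theorem 3.2]{SS} covers $K(x)=|x|^p$ with $p<\al/2$, under a summability condition that fails when $\al\be=2$.
\end{itemize}
Between these regimes lie the critical regions
\[
\text{I.}\ \ 1<\al<2,\ \be=1;\qquad\qquad \text{II.}\ \ \al\be=2,\ \be\ge1.
\]
After work on $K(x)=x$ in \cite{PSXY,Xu}, they were analysed by Xiong, Xu and Yu \cite{XXY}, whose paper is the starting point of ours. They assume \eqref{tail}, $K\in L^1(\R)\cap L^2(\R)$, and polynomial decay of the characteristic function $\phi_\eps$ of $\eps$. They prove convergence of finite-dimensional distributions. Beyond short memory, their results in Region II need a condition (T1), which bounds $|x\ell'(x)/\ell(x)|$ by $(\ln x)^{-c}$ with $c>1/2$. At $(\al,\be)=(2,1)$ a condition (T2) is added. It asks that $L(x^\lambda)/L(x)$ have a limit less than $1$ and that $h(x^\lambda)/h(x)$ have a positive limit for $0<\lambda<1$, where
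\[
L(x):=\sum_{j\le x}a_j .
\]
Even among powers of the logarithm, some functions $\ell$ are covered by none of their theorems (Remark~\ref{rgap}).

We strengthen each of the four theorems of \cite{XXY} to a functional limit theorem, dispense with (T1) and (T2), and treat the missing cases. Our assumptions on $K$ and $\eps$ are the following, where $\|\cdot\|_s$ is the norm of $L^s(\P)$.
\begin{enumerate}
\item[({\bf B1})] $K$ is a Borel function with $\int_x^{x+1}K^2(y)\,dy\le c(1+|x|)^{2p}$ for all $x$ and some $p\in(0,1/\be)$.
\item[({\bf B2})] At least one of the following holds:
\begin{enumerate}
\item[(a)] $|\phi_\eps(u)|\le c(1+|u|)^{-\delta}$ for all $u$ and some $\delta>0$;
\item[(b)] $\|K(X_1+z)-K(X_1)\|_{\al\be}\le c|z|^{\tau}$ for $|z|\le1$ and some $\tau>1/(2\be)$.
\end{enumerate}
\end{enumerate}
The setting of \cite{XXY} satisfies ({\bf B1}) and (a). Alternative (b) asks for no smoothness of the law of $\eps$. It holds for H\"older functions of order greater than $1/(2\be)$. Since $X_1$ always has a bounded density (Lemma~\ref{lfour}), it also holds, with $\tau=1/(\al\be)$, for every $K$ of bounded variation when $\al<2$.

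We shall see that $K_\infty(x):=\E K(X_1+x)$ is of class $C^2$. Set
\[
\kappa:=K_\infty'(0),\qquad m(x):=\#\{j\ge1:a_j|x|>1\}.
\]
Thus $m(x)$ counts the lags at which an innovation of size $x$ is still large. It is an asymptotic inverse of $j\mapsto1/a_j$ \cite[Theorems 1.5.3 and 1.5.12]{BGT}. So it varies regularly with index $1/\be$, and
\begin{equation}\label{minv}
|x|\,a_{m(x)}\to1\quad(|x|\to\infty),\qquad m(1/a_j)\sim j\quad(j\to\infty).
\end{equation}
Choose $b_N\to\infty$ with $Nb_N^{-\al}H(b_N)\to1$. We write $\overset{J_1}{\Longrightarrow}$ and $\overset{M_1}{\Longrightarrow}$ for weak convergence in $D[0,1]$ under the two Skorokhod topologies, and $W$ for standard Brownian motion. The proofs are the same on any interval $[0,T]$.

\medskip
{\noindent\bf Region I.}\\
Let $Z^\al$ be the centered $\al$-stable L\'evy process whose L\'evy measure gives mass $\sigma_1x^{-\al}$ to $(-\infty,-x)$ and mass $\sigma_2x^{-\al}$ to $(x,\infty)$.

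\begin{theorem}\label{t1}
Let $1<\al<2$ and $\be=1$, and assume {\rm({\bf B1})} and {\rm({\bf B2})}. With $A_N=b_N\big(L(N)-L(m(b_N))\big)$,
\[
A_N^{-1}S_{[Nt]}\overset{M_1}{\Longrightarrow}\kappa Z^\al_t .
\]
If $\kappa\ne0$, the convergence does not hold in the $J_1$ topology.
\end{theorem}

\begin{remark}
The value $p=1/\be$ cannot be admitted in ({\bf B1}). Take $K(x)=x$ and $\ell\equiv1$. Then $\kappa=1$ and $A_N\sim(1-1/\al)b_N\ln N$, whereas Lemma~\ref{llin} with $J=0$ shows that $S_{[Nt]}/(b_N\ln N)$ converges to $Z^\al_t$.
\end{remark}

{\noindent\bf Region II, scaling larger than $\sqrt N$.}\\
We distinguish two overlapping cases, which together make up Region II.
\begin{itemize}
\item[] {\it Case A}: $\al\be=2$, \eqref{tail} holds, and either $\be>1$, or $\be=1$ and $\kappa=0$.
\item[] {\it Case B}: $\al=2$ and $\be=1$.
\end{itemize}
Under \eqref{tail} write $\rho_j:=a_j^\al h(a_j^{-1})$. In Case A put
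\[
\oH(x):=\sum_{j\le x}j\rho_j,\qquad C_K^\pm:=\int_0^\infty\big(K_\infty(\pm t^{-\be})-K_\infty(0)\big)\,dt .
\]
The function $\oH$ is slowly varying, and the integrals converge by Lemma~\ref{lsum}.

\begin{theorem}\label{t2}
In Case A, assume {\rm({\bf B1})}, {\rm({\bf B2})} and $\oH(\infty)=\infty$. Let $A_N\to\infty$ satisfy $A_N^2\sim N\oH(A_N)$. Then
\[
A_N^{-1}S_{[Nt]}\overset{J_1}{\Longrightarrow}\gamma W_t,\qquad \gamma^2=2\sigma_2(C_K^+)^2+2\sigma_1(C_K^-)^2 .
\]
\end{theorem}

Case B calls for a new scaling factor. For $n\le\infty$ let $w_n(x):=\sum_{j\le n}a_j1_{\{a_j|x|\le1\}}$, and define
\begin{equation}\label{v}
v_N:=\E\big[\eps^2w_N^2(\eps);|\eps|\le b_N\big],\qquad
v_\infty:=\E\big[\eps^2w_\infty^2(\eps)\big]=\sum_{i,j\ge1}a_ia_j\,U\Big(\frac1{a_i\vee a_j}\Big).
\end{equation}
Since $v_N\le v_\infty$, Fatou's lemma gives $v_N\to v_\infty\in(0,\infty]$.

\begin{theorem}\label{t3}
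In Case B, assume {\rm({\bf B1})}, {\rm({\bf B2})} and $v_\infty=\infty$. With $A_N=(Nv_N)^{1/2}$,
\[
A_N^{-1}S_{[Nt]}\overset{J_1}{\Longrightarrow}|\kappa|W_t .
\]
\end{theorem}

\begin{remark}
Suppose \eqref{tail} holds with $\al=2$ and $h\equiv1$, and put $\sigma=\sigma_1+\sigma_2$, so that $U(N^y)\sim2\sigma y\ln N$. For $\ell\equiv1$ we have $w_N(N^y)\sim(1-y)\ln N$ and $A_N^2\sim\frac7{12}\sigma N\ln^3N$, in agreement with \cite[Theorem 1.3]{XXY}. For $\ell(j)=1/\ln(j+1)$, which violates (T2), we have $w_N(N^y)\to\ln(1/y)$ and $A_N^2\sim2\sigma N\ln N\int_0^{1/2}\ln^2y\,dy$. The factor used in \cite{XXY} would here be too large by the order $\ln\ln N$.
\end{remark}

{\noindent\bf Region II, scaling $\sqrt N$.}\\
Write $\eta_K(x):=\sum_{j\ge1}\big(K_\infty(a_jx)-\E K_\infty(a_j\eps)\big)$. The series converges absolutely in the situations below.

\begin{theorem}\label{t4}
Assume {\rm({\bf B1})} and {\rm({\bf B2})}.
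\begin{enumerate}
\item[\rm(i)] In Case A with $\oH(\infty)<\infty$, and in Case B with $v_\infty<\infty$, the ratio $\Var(S_N)/N$ has a finite limit $\theta^2$, and
\[
N^{-1/2}S_{[Nt]}\overset{J_1}{\Longrightarrow}\theta W_t .
\]
\item[\rm(ii)] In Case A, whatever the value of $\oH(\infty)$, the sequence $S_N/\sqrt N$ is tight if and only if $\E\eta_K^2(\eps)<\infty$. When it is tight, the finite-dimensional distributions of $N^{-1/2}S_{[Nt]}$ converge to those of a multiple of $W$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rgap}
(1) Short memory implies the hypothesis of (i), so (i) contains \cite[Theorem 1.4]{XXY}. For $\be>1$, regular variation and $\sum\rho_j^{1/2}<\infty$ give $j\rho_j^{1/2}\to0$, hence $\sum j\rho_j<\infty$. For $\be=1$, Minkowski's inequality gives $v_\infty^{1/2}\le\sum a_jU^{1/2}(1/a_j)$.

(2) The converse is false. Let $\be>1$, $h\equiv1$ and $\ell(j)=(\ln(j+1))^{-\lambda/\al}$. Then \eqref{lm} holds for $\lambda\le2$, while $\oH(\infty)=\infty$ only for $\lambda\le1$. For $1<\lambda\le2$ no theorem of \cite{XXY} applies. These processes have long memory and yet obey (i). So \eqref{lm} does not decide the scaling, contrary to what \cite[Remark 3]{XXY} suggests.

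(3) If $\gamma\ne0$ in Case A, or $\kappa\ne0$ in Case B, the condition in (i) is necessary and sufficient for tightness of $S_N/\sqrt N$. As in \cite{XXY}, the limits in Theorems~\ref{t1}--\ref{t3} vanish when these constants do. Apart from (ii), we do not look for the true order of $S_N$ in that event. For Region I see \cite[Theorem 1.3]{LXX}.
\end{remark}

{\noindent\bf Organization.}
Section~\ref{sapp} approximates $S_k$ uniformly in $k\le N$. Its main new step is Proposition~\ref{pred}, which rests on the fact that large innovations are far apart. Sections~\ref{s1}--\ref{s4} prove the four theorems in turn. Condition (T1) is avoided by working with $m$, and (T2) by using the monotonicity of $w_N$.

\section{Approximations of $S_N$}\label{sapp}

From now on $(\al,\be)$ lies in Region I or II, and ({\bf B1}) and ({\bf B2}) hold. The constant $c$ may change from line to line. We write $x_N\le N^{a+o(1)}$ if $x_N=O(N^{a+\delta})$ for every $\delta>0$. Karamata's theorem, the uniform convergence theorem and Potter's bounds \cite[Section 1.5]{BGT} are used freely, as is $\E|\eps|^s<\infty$ for $s<\al$.

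We record three standard estimates. The inequality
\begin{equation}\label{max}
\E\max_k\Big|\sum_{i\le k}d_i\Big|^s\le c_s\sum_i\E|d_i|^s
\end{equation}
holds for arbitrary $d_i$ if $0<s\le1$. By the inequalities of Doob and von Bahr--Esseen \cite{vBE}, it holds for martingale differences if $1<s\le2$. Under \eqref{tail}, Karamata's theorem gives
\begin{equation}\label{kar}
\E\big[|a_j\eps|^t\wedge|a_j\eps|^s\big]\le c\rho_j,\qquad 0\le s<\al<t .
\end{equation}
Finally, if $Y\ge0$ and $U_Y(x)=\E[Y^2;Y\le x]$ is slowly varying, then
\begin{equation}\label{fel}
\E\big[(Y/x)^s;Y>x\big]=o\big(x^{-2}U_Y(x)\big),\qquad 0\le s<2 .
\end{equation}
Indeed, the left side is at most $4x^{-2}\sum_{i\ge0}2^{-(2-s)i}\big(U_Y(2^{i+1}x)-U_Y(2^ix)\big)$, and Potter's bounds justify dominated convergence.

We work in $L^r$, where $r=2$ in Region II and $\al<r<\min\{2,\,2\al-1,\,\al/p\}$ in Region I. In both regions
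\begin{equation}\label{r}
rp<\al\le r,\qquad 1<r\le2,\qquad r<2\al\be-1 .
\end{equation}
Fix $s_0\in(rp,\al)$, and an integer $d\ge3$ so large that $\lambda=(d-2)/(d+1)$ satisfies $\lambda s_0-rp>1-\lambda$. Call a random variable $Y$ \emph{smoothing with constant $C$} if
\[
\E|Y|^{s_0}\le C\quad\text{and}\quad|\E e^{\iota uY}|\le C(1+|u|)^{-d-2}\ \text{ for all }u,
\]
where $\iota=\sqrt{-1}$. Put $\psi(x):=|x|\wedge|x|^p$.

\begin{lemma}\label{lsm}
Let $Y$ be smoothing with constant $C$. Then $F(x)=\E K(x+Y)$ is of class $C^2$, and
\begin{gather}
\|K(x+Y)\|_r+|F'(x)|+|F''(x)|\le c(1+|x|)^p,\label{gr}\\
|F(x+y)-F(x)-F(y)+F(0)|\le c\,\psi(x)\psi(y).\label{dd}
\end{gather}
Here $c$ depends on $Y$ only through $C$.
\end{lemma}

\begin{proof}
By Fourier inversion, $Y$ has a density $f$ with $d$ bounded continuous derivatives. Let $\pi_n=\P(n\le Y\le n+1)$ and $x\in[n,n+1]$. Let $I\subset[n,n+1]$ be an interval of length $t$ containing $x$, and let $P$ be the Taylor polynomial of $f$ at $x$ of degree $d-1$. Then $\int_I|P|\le\pi_n+ct^{d+1}$. All norms on polynomials of degree less than $d$ are equivalent, so rescaling $I$ gives
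\[
|f^{(k)}(x)|=|P^{(k)}(x)|\le ct^{-k-1}(\pi_n+t^{d+1}),\qquad k=0,1,2.
\]
Take $t=\pi_n^{1/(d+1)}$, or let $t\to0$ if $\pi_n=0$. This gives $|f^{(k)}|\le c\pi_n^\lambda$ on $[n,n+1]$. By H\"older's inequality,
\[
\sum_n(1+|n|)^{rp}\pi_n^\lambda\le\Big(\sum_n(1+|n|)^{s_0}\pi_n\Big)^\lambda\Big(\sum_n(1+|n|)^{\frac{rp-\lambda s_0}{1-\lambda}}\Big)^{1-\lambda}\le c .
\]
By ({\bf B1}), $\int_n^{n+1}|K(x+y)|^qdy\le c(1+|x|)^{qp}(1+|n|)^{qp}$ for $q\in\{1,r\}$. Summing over $n$ shows that $F(x)=\int K(y)f(y-x)\,dy$ may be differentiated twice under the integral sign, and yields \eqref{gr}.

For $|x|,|y|\le1$, \eqref{dd} follows from the bound on $F''$. For $|x|\le1<|y|$, apply the bound on $F'$ to $F(x+y)-F(y)$ and to $F(x)-F(0)$. The case $|y|\le1<|x|$ is symmetric. For $|x|,|y|>1$, bound the four terms separately.
\end{proof}

\begin{lemma}\label{lfour}
Let $Y_j=\sum_{i<j}a_i\eps_i$. Each of the following families is smoothing with a common constant:
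\begin{enumerate}
\item[\rm(i)] $X_1$ and the variables $X_1-a_j\eps_{1-j}$, $j\ge1$;
\item[\rm(ii)] $Y_j$, $j\ge j_0$, for some $j_0$, provided {\rm({\bf B2})(a)} holds;
\item[\rm(iii)] $Y_j+B^{-\be'}Z$, $j\ge B\ge1$, where $\be'\in(0,\be)$ is fixed and $Z$ is an independent variable with a $C^\infty$ density supported in $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moment bounds follow from \eqref{max} with $s\in(s_0\vee\be^{-1},\al)$. Part (ii) is then immediate.

Since $\eps$ is not constant, $|\phi_\eps|<1$ on some interval $(0,v]$. Let $n=m(2u/v)$. By \eqref{minv}, for large $|u|$ all the numbers $a_i|u|$ with $n\le i\le2n$ lie in $[2^{-\be-2}v,v]$, where $|\phi_\eps|\le e^{-c}$. So the characteristic functions in (i) are bounded by $e^{-cn}$, which decays faster than any power of $|u|$. The same bound holds in (iii) if $2n<B$. If $2n\ge B$, then $B^{-\be'}|u|\ge(2n)^{-\be'}|u|\ge|u|^{(1-\be'/\be)/2}$ for large $|u|$, and we use the rapid decay of the characteristic function of $Z$.
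\end{proof}

Put $g(y):=K_\infty(y)-K_\infty(0)$. The two lemmas give
\begin{equation}\label{g}
|g(y)|\le c\psi(y),\quad |g(y)-\kappa y|\le c(y^2\wedge|y|),\quad |g(y)-\kappa y1_{\{|y|\le1\}}|\le c(y^2\wedge|y|^p).
\end{equation}
They also give $\sup_{|z|\le1}\|K(X_1+z)\|_r<\infty$ for each admissible $r$. In Region I under ({\bf B2})(b), we interpolate between this bound and the assumed $L^\al$ bound, taking $r$ closer to $\al$ and $\tau$ slightly smaller. Thus in both regions we may assume that ({\bf B2})(b) reads
\begin{equation}\label{mod}
\|K(X_1+z)-K(X_1)\|_r\le c|z|^\tau\quad(|z|\le1),\qquad\tau>1/(2\be).
\end{equation}
Since $\psi(y)^r\le|y|^s$ for $rp\le s<\al$, and $\psi(y)\le|y|^s$ for $p\le s\le1$, \eqref{max} yields
\begin{equation}\label{psi}
\begin{gathered}
\|\psi(a_j\eps)\|_r\le j^{-\al\be/r+o(1)},\qquad
\Big\|\psi\Big(\sum_{i>j}a_i\eps_i\Big)\Big\|_r\le j^{(1-\al\be)/r+o(1)},\\
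\E\psi(a_j\eps)\le j^{-(\al\wedge1)\be+o(1)}.
\end{gathered}
\end{equation}

Following \cite{Sur,LXX}, which build on the expansions of \cite{HH}, we compare $S_k$ with
\[
T_k:=\sum_{n=1}^k\sum_{j=1}^\infty\xi_j(\eps_{n-j}),\qquad \xi_j(x):=g(a_jx)-\E g(a_j\eps).
\]
The inner series converges in $L^r$ by \eqref{max} and \eqref{psi}. Let $\cF_n=\sigma(\eps_i:i\le n)$ and $\cP_n=\E[\,\cdot\,|\cF_n]-\E[\,\cdot\,|\cF_{n-1}]$.

\begin{proposition}\label{pmart}
There are $(\cF_n)$-martingale differences $D_n=D(\eps_n,\eps_{n-1},\dots)\in L^r$ such that
\[
\Big\|\max_{k\le N}\Big|S_k-T_k-\sum_{n=1}^kD_n\Big|\Big\|_r=o(N^{1/r}).
\]
In particular, $\max_{k\le N}|S_k-T_k|=O_\P(N^{1/r})$.
\end{proposition}

\begin{proof}
Let $R_n=K(X_n)-\E K(X_n)-\sum_j\xi_j(\eps_{n-j})$. We first verify the $L^r$ form of Hannan's condition \cite{Han}:
\begin{equation}\label{han}
\sum_{j\ge1}\|\cP_0R_j\|_r<\infty .
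\end{equation}
For a function $\Phi$ with $\Phi(X_1)\in L^r$, put $\Delta_j\Phi=\cP_0\Phi(X_j)-\E[\cP_0\Phi(X_j)|\eps_0]$. Let $G_j(x)=\E K(x+X_1-a_j\eps_{1-j})$. Then
\[
\cP_0R_j=\Delta_jK-\big(e_j(a_j\eps_0)-\E e_j(a_j\eps)\big),\qquad e_j(y):=g(y)-G_j(y)+G_j(0).
\]

\noindent{\bf Step 1.} We have $e_j(y)=\E[G_j(y+a_j\eps)-G_j(a_j\eps)-G_j(y)+G_j(0)]$. By \eqref{dd}, \eqref{psi} and $(\al\wedge1)\be\ge1$, it follows that $\|e_j(a_j\eps)\|_r\le j^{-1-\al\be/r+o(1)}$. This is summable.

\noindent{\bf Step 2.} Suppose that $F(x)=\E\Phi(x+Y_j)$ satisfies \eqref{dd}. Let $x=a_j\eps_0$ and $y=\sum_{i>j}a_i\eps_{j-i}$, and let $\E'$ integrate over an independent copy $(x',y')$ of $(x,y)$. Then
\[
\Delta_j\Phi=\E'\big[F(x+y)-F(x'+y)-F(x+y')+F(x'+y')\big].
\]
The bracket is unchanged if each $F(a+b)$ is replaced by $F(a+b)-F(a)-F(b)+F(0)$. Since $x$ and $y$ are independent,
\begin{equation}\label{del}
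\|\Delta_j\Phi\|_r\le c\|\psi(x)\|_r\|\psi(y)\|_r\le j^{-(2\al\be-1)/r+o(1)},
\end{equation}
which is summable by \eqref{r}. Under ({\bf B2})(a) this applies to $\Phi=K$ for $j\ge j_0$, and \eqref{han} follows.

\noindent{\bf Step 3.} Under \eqref{mod}, choose $\be'<\be$ with $\be'\tau>1/2$. For $B=1,2,4,\dots$ put $K_B(x)=\E K(x+B^{-\be'}Z)$. By Lemma~\ref{lfour}(iii), \eqref{del} holds for $\Phi=K_B$ and $B\le j<2B$, uniformly in $B$. Let $Q=K(X_0)-K_B(X_0)$, so that $\|Q\|_r\le cB^{-\be'\tau}$. By stationarity, the Cauchy--Schwarz inequality, the reverse Minkowski inequality in $L^{r/2}$ and Burkholder's inequality,
\[
\sum_{j=B}^{2B-1}\|\Delta_j(K-K_B)\|_r\le2\sum_{j=B}^{2B-1}\|\cP_{-j}Q\|_r
\le2B^{1/2}\Big\|\Big(\sum_j|\cP_{-j}Q|^2\Big)^{1/2}\Big\|_r\le cB^{1/2-\be'\tau}.
\]
This is summable over dyadic $B$, and \eqref{han} follows again.

\noindent{\bf Step 4.} Put $D_n=\sum_{j\ge1}\cP_nR_{n+j}$. Since $R_n=\sum_{j\ge1}\cP_{n-j}R_n$,
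\[
\sum_{n=1}^k(R_n-D_n)=\sum_{j\ge1}\Big(\sum_{n=1-j}^{k-j}-\sum_{n=1}^k\Big)\cP_nR_{n+j}.
\]
By \eqref{max}, the maximum over $k\le N$ of the modulus of the $j$th term has $L^r$ norm at most $cN^{1/r}\|\cP_0R_j\|_r$. That maximum is also at most $2j\max_{-j<n\le N}|\cP_nR_{n+j}|$. For fixed $j$ the latter has norm $o(N^{1/r})$, because the variables are identically distributed and in $L^r$. Dominated convergence in $j$ finishes the proof.
\end{proof}

When $\be=1$, the large lags act through a linear filter. For a fixed summable positive filter, $M_1$ convergence goes back to \cite{AT}. We need a version for filters that depend on $N$. Define $V_k$, $k\in\mathbb Z$, by $V_0=0$ and $V_k-V_{k-1}=\eps_k$. By Skorokhod's theorem \cite{Sko}, $V_{[Nt]}/b_N$ converges in the $J_1$ topology to $Z^\al$ if $1<\al<2$, and to $W$ if $\al=2$.

\begin{lemma}\label{llin}
Let $\be=1$ and $1<\al\le2$, and let $J=J_N\ge0$ be integers with $J=o(N)$. Put
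\[
\Lambda_N=L(N)-L(J),\qquad\cL_k=\sum_{n=1}^k\sum_{j>J}a_j\eps_{n-j}.
\]
\begin{enumerate}
\item[\rm(i)] $\ell(N)=o(\Lambda_N)$. If $J\to\infty$, then also $\ell(J)=o(\Lambda_N)$.
\item[\rm(ii)] If $\al=2$, then $\max_{k\le N}|\cL_k-\Lambda_NV_k|=o_\P(b_N\Lambda_N)$.
\item[\rm(iii)] If $\al<2$, then $\cL_{[Nt]}/(b_N\Lambda_N)\overset{M_1}{\Longrightarrow}Z_t^\al$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $L(Ax)-L(x)\sim\ell(x)\ln A$, valid for every $A>1$ (cf.\ \cite[Lemma 3.1]{XXY}).

For $|c_i|\le1$, truncation at $b_n$ and \eqref{kar} or \eqref{fel} give
\[
\E\Big|\sum_{i=1}^nc_i\eps_i\Big|\le(nU(b_n))^{1/2}+2n\E[|\eps|;|\eps|>b_n]\le cb_n .
\]
The sequence $a_nb_n$ varies regularly with negative index, so $\E|\sum_{j>N}a_j\eps_j|\le c\sum_{i\ge0}a_{2^iN}b_{2^iN}\le ca_Nb_N$. Hence the lags $j>N$ contribute $O_\P(Na_Nb_N)=o_\P(b_N\Lambda_N)$ to $\cL_k$, uniformly in $k\le N$.

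The other lags contribute $\sum_{J<j\le N}a_j(V_{k-j}-V_{-j})$. By (i) we can let $\delta_N\to0$ so slowly that $\delta_NN\ge J+1$ and $L(N)-L(\delta_NN)=o(\Lambda_N)$. Let $x_N(t)=V_{[Nt]}/b_N$ on $[0,1]$, and $x_N(t)=0$ for $t<0$. Let $\mu_N$ be the probability measure with mass proportional to $a_j$ at $j/N$, for $J<j\le\delta_NN$. Since $\max_{|k|\le N}|V_k|=O_\P(b_N)$ and $\max_{0\le j\le\delta_NN}|V_{-j}|=o_\P(b_N)$,
\[
\sup_{0\le t\le1}\Big|\frac{\cL_{[Nt]}}{b_N\Lambda_N}-(\mu_N*x_N)(t)\Big|\overset{\P}{\longrightarrow}0 .
\]
If $\al=2$, the limit of $x_N$ is continuous. Hence $\|\mu_N*x_N-x_N\|_\infty\to0$ in probability, which is (ii).

For (iii), by Skorokhod's representation it suffices to show that $\mu_N*x_N\to x$ in $M_1$ whenever $x_N\to x$ in $J_1$, $x(0)=0$ and $x$ is continuous at $1$. Fix $\delta>0$. Choose a step function $y$ with finitely many jumps, all in $(0,1)$, such that $y(0)=0$ and $\|x-y\|_\infty\le\delta$. Let $\lambda_N$ be the time changes from the $J_1$ convergence, and let $y_N=y\circ\lambda_N$. For large $N$ we have $\|x_N-y_N\|_\infty\le2\delta$, and hence $\|\mu_N*x_N-\mu_N*y_N\|_\infty\le2\delta$. Convolution with $\mu_N$ replaces each jump of $y_N$ by a monotone passage over an interval of length $\delta_N$. For large $N$ these intervals are disjoint and lie in $(0,1)$, so $d_{M_1}(\mu_N*y_N,y_N)\le\delta_N$. The metric $d_{M_1}$ is dominated by the uniform metric, and $J_1$ convergence implies $M_1$ convergence \cite[Chapter 12]{Whitt}. Therefore $\limsup d_{M_1}(\mu_N*x_N,x)\le4\delta$.
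\end{proof}

In Region II we reduce $T_k$ to a sum of i.i.d.\ variables. For $n\le\infty$, and for a function $\Phi$, write
\[
\Psi_n(x):=\sum_{j\le n}g(a_jx),\qquad\Psi_n^*(x):=\sum_{j\le n}|g(a_jx)|,\qquad\cS_k[\Phi]:=\sum_{i=1}^k\big(\Phi(\eps_i)-\E\Phi(\eps)\big).
\]

\begin{proposition}\label{pred}
In Region II let $J=[N^{2/3}]$ and $\Xi_N=\max_{|n|\le N}\Psi_J^*(\eps_n)$.
\begin{enumerate}
\item[\rm(i)] In Case A, $\E\Psi^*_\infty(\eps)<\infty$, $\ T_N-\cS_N[\Psi_\infty]=o_\P(\sqrt N)$, and
\[
\max_{k\le N}|T_k-\cS_k[\Psi_\infty]|\le2\Xi_N+o_\P(\sqrt N).
\]
\item[\rm(ii)] In Case B, with $\Lambda_N=L(N)-L(J)$ and $\Phi_N(x)=\Psi_J(x)+\kappa\Lambda_Nx$,
\[
\max_{k\le N}|T_k-\cS_k[\Phi_N]|\le2\Xi_N+o_\P(\sqrt N+b_N\Lambda_N).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: the lags $j\le J$.} With $z_i=\Psi_J-\Psi_i$, rearranging gives
\[
\sum_{n=1}^k\sum_{j\le J}\xi_j(\eps_{n-j})=\cS_k[\Psi_J]+\Gamma_0-\Gamma_k,\qquad
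\Gamma_k:=\sum_{i=0}^{J-1}\big(z_i(\eps_{k-i})-\E z_i(\eps)\big).
\]
We have $|z_i|\le\Psi_J^*$, and $\|\Psi_J^*(\eps)\|_2\le N^{o(1)}$ by \eqref{g} and \eqref{psi}. In particular
\begin{equation}\label{gam}
\E\Gamma_k^2\le N^{2/3+o(1)}.
\end{equation}
Call $x$ \emph{large} if $\Psi_J^*(x)>N^{9/20}$. Split $z_i=z_i'+z_i''$, where $z_i'=z_i$ at large points and $z_i'=0$ elsewhere, and split $\Gamma_k=\Gamma_k'+\Gamma_k''$ accordingly.

An innovation is large with probability at most $N^{-9/10+o(1)}$. So the probability that $[-N,N]$ contains two indices of large innovations less than $J$ apart is at most $N^{1+2/3-9/5+o(1)}$, which tends to $0$. Outside this event, for each $0\le k\le N$, at most one of the terms $z_i'(\eps_{k-i})$ is nonzero. Also $\sum_i\E|z_i'(\eps)|\le N^{2/3-9/20+o(1)}=o(\sqrt N)$. Thus $\max_{0\le k\le N}|\Gamma_k'|\le\Xi_N+o_\P(\sqrt N)$.

The variable $\Gamma_k''$ is a sum of independent centered terms bounded by $2N^{9/20}$, with total variance at most $N^{2/3+o(1)}$. Bernstein's inequality gives $\P(|\Gamma_k''|>\delta\sqrt N)\le2\exp(-c_\delta N^{1/20})$. A union bound over $k$ now shows that
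\[
\max_{0\le k\le N}|\Gamma_k|\le\Xi_N+o_\P(\sqrt N).
\]

\noindent{\bf Step 2: the lags $j>J$.} Let $\kappa_0=\kappa$ if $\al>1$, and $\kappa_0=0$ otherwise. We have
\begin{equation}\label{rem}
\E|g(a_j\eps)-\kappa_0a_j\eps|\le j^{-2+o(1)}.
\end{equation}
For $\al\le1$ this follows from \eqref{g} and \eqref{psi}. For $\al>1$ it follows from \eqref{g} and $y^2\wedge|y|\le|y|^s$, $1\le s<\al$. Consequently
\[
\sum_{n=1}^N\sum_{j>J}\E|\xi_j(\eps_{n-j})-\kappa_0a_j\eps_{n-j}|\le N^{1/3+o(1)}.
\]
It remains to treat the linear term when $\kappa_0\ne0$. If $\be=1$, Lemma~\ref{llin}(ii) does so, and (ii) is proved. If $1<\al<2$, then $1/\al=\be/2$ and \eqref{max} give
\[
\sum_{j>J}a_j\,\E\max_{k\le N}|V_{k-j}-V_{-j}|\le N^{\frac23(1-\be)+\frac\be2+o(1)}=N^{\frac12-\frac{\be-1}6+o(1)}.
\]
So in Case A the lags $j>J$ contribute $o_\P(\sqrt N)$ to $T_k$, uniformly in $k\le N$. In that case \eqref{rem} also shows that $\E\Psi_\infty^*(\eps)<\infty$. The same estimates with $\eps_n$ in place of $\eps_{n-j}$ give $\max_{k\le N}|\cS_k[\Psi_\infty-\Psi_J]|=o_\P(\sqrt N)$. Together with Step 1 and \eqref{gam}, this proves (i).
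\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s1}

It was observed in \cite{XXY} that only lags beyond a certain threshold can be linearized. We place the threshold at $J=m(b_N)$, which varies regularly in $N$ with index $1/\al$. By \eqref{minv}, $N\rho_J\to1$ and $J\sim b_N\ell(J)$. In the notation of Lemma~\ref{llin} we have $A_N=b_N\Lambda_N$, so part (i) of that lemma gives $J=o(A_N)$. Also $N^{1/r}=o(J)$, because $r>\al$.

Since $rp<\al<r$ and $1<\al<2$, \eqref{g} and \eqref{kar} give
\[
\E|\xi_j(\eps)|^r\le c\rho_j,\qquad\E|\xi_j(\eps)-\kappa a_j\eps|\le c\rho_j .
\]
The sequence $\rho_j$ varies regularly with index $-\al$, and $\al/r<1<\al$. By \eqref{max} and Karamata's theorem,
\begin{gather*}
\sum_{j\le J}\Big\|\max_{k\le N}\Big|\sum_{n=1}^k\xi_j(\eps_{n-j})\Big|\Big\|_r\le c\sum_{j\le J}(N\rho_j)^{1/r}\le cJ(N\rho_J)^{1/r}\le cJ,\\
\sum_{n=1}^N\sum_{j>J}\E|\xi_j(\eps_{n-j})-\kappa a_j\eps_{n-j}|\le cNJ\rho_J\le cJ .
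\end{gather*}
With Proposition~\ref{pmart}, these bounds give $\max_{k\le N}|S_k-\kappa\cL_k|=O_\P(J)=o_\P(A_N)$. The $M_1$ convergence follows from Lemma~\ref{llin}(iii).

Since $K(X_1)\in L^r$, the largest jump of $A_N^{-1}S_{[Nt]}$ is $O_\P(N^{1/r}/A_N)=o_\P(1)$. The largest jump is a $J_1$-continuous functional, and $Z^\al$ has jumps. So $J_1$ convergence fails if $\kappa\neq0$. \qed

\section{Proof of Theorem \ref{t2}}\label{s2}

The first lemma is a form of the Riemann sum asymptotics in \cite{Sur,LXX}. Stated in terms of $m$, it holds for every $\ell$.

\begin{lemma}\label{lsum}
Let $F$ be continuous, with $|F(y)|\le c(|y|^q\wedge|y|^p)$ for some $q>1/\be$. Then $\sum_j|F(a_jx)|\le c(1+m(x))$ for all $x$, and
\[
\lim_{x\to\infty}\frac1{m(x)}\sum_{j\ge1}F(\pm a_jx)=\int_0^\infty F(\pm t^{-\be})\,dt,
\]
where the integral converges absolutely.
\end{lemma}

\begin{proof}
With $n=m(x)$, the expression under the limit equals $\int_0^\infty F(\pm a_{\lceil nt\rceil}x)\,dt$. By \eqref{minv}, $a_{\lceil nt\rceil}x\to t^{-\be}$. Choose $\delta>0$ with $p(\be+\delta)<1<q(\be-\delta)$. By Potter's bounds, the integrand is at most $ct^{-p(\be+\delta)}$ in modulus on $(0,1]$, and at most $ct^{-q(\be-\delta)}$ on $(1,\infty)$. This gives the limit, and the bound for large $|x|$. For bounded $x$, use $\sum a_j^q<\infty$.
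\end{proof}

\begin{lemma}\label{ltri}
Suppose that $\sqrt N=o(A_N)$. Let $\Phi_N$ be functions with $\E\Phi_N(\eps)$ bounded, and let $E_N$ be Borel sets such that
\[
\sup_{E_N}|\Phi_N|=o(A_N),\qquad N\E[|\Phi_N(\eps)|;\eps\notin E_N]=o(A_N),\qquad\frac N{A_N^2}\E[\Phi_N^2(\eps);\eps\in E_N]\to\gamma^2 .
\]
Then $A_N^{-1}\cS_{[Nt]}[\Phi_N]\overset{J_1}{\Longrightarrow}\gamma W_t$.
\end{lemma}

\begin{proof}
By the second condition, $\E\max_{k\le N}|\cS_k[\Phi_N1_{E_N^c}]|=o(A_N)$. The mean of $(\Phi_N1_{E_N})(\eps)$ is $O(1)+o(A_N/N)$, so $\Var\cS_N[\Phi_N1_{E_N}]/A_N^2\to\gamma^2$. If $\gamma=0$, use Kolmogorov's inequality. Otherwise the first condition implies Lindeberg's condition, and Prokhorov's invariance principle for row-wise independent arrays \cite{Pro} applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
By \eqref{g}, Lemma~\ref{lsum} applies to $F=g$, with $q=1$ if $\be>1$ and with $q=2$ if $\be=1$, $\kappa=0$. Thus, throughout Case A,
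\begin{equation}\label{Psi}
\Psi_\infty^*(x)\le c(1+m(x)),\qquad\Psi_\infty(x)/m(x)\to C_K^\pm\quad(x\to\pm\infty).
\end{equation}
Let $M=m(\eps)$. By \eqref{minv}, for every $A>1$ and all large $j$,
\[
\{a_j|\eps|>A\}\subset\{M>j\}\subset\{a_j|\eps|>1/A\}.
\]
Hence
\begin{equation}\label{Mt}
\P(M>j,\eps>0)=(\sigma_2+o(1))\rho_j,\qquad\P(M>j,\eps<0)=(\sigma_1+o(1))\rho_j .
\end{equation}
Since $j\rho_j$ varies regularly with index $-1$, we have $n^2\rho_n=o(\oH(n))$ \cite[Proposition 1.5.9a]{BGT}. The identity $(M\wedge n)^2=\sum_{0\le j<n}(2j+1)1_{\{M>j\}}$ and $\oH(\infty)=\infty$ then give
\[
\E[M^2;M\le x,\eps>0]=(2\sigma_2+o(1))\oH(x),
\]
and likewise for $\eps<0$ with $\sigma_1$. So \eqref{fel} applies to $M$. By \eqref{Psi},
\begin{equation}\label{sec}
\E[\Psi_\infty^2(\eps);M\le x]=(\gamma^2+o(1))\oH(x).
\end{equation}

For each fixed $\delta>0$, the sequence $u_N=\delta A_N$ satisfies
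\[
u_N\to\infty,\qquad\oH(u_N)\sim\oH(A_N),\qquad N\E[M/u_N;M>u_N]\to0,
\]
the last by \eqref{fel}. By a diagonal argument, the same holds for some $u_N=o(A_N)$. Note that $\sqrt N=o(A_N)$. By \eqref{Psi} and \eqref{sec}, Lemma~\ref{ltri} applies with $\Phi_N=\Psi_\infty$ and $E_N=\{x:m(x)\le u_N\}$.

Moreover $N\P(M>u_N)\to0$, so $\Xi_N\le c(1+u_N)$ with probability tending to $1$. Propositions~\ref{pmart} and \ref{pred}(i) give $\max_{k\le N}|S_k-\cS_k[\Psi_\infty]|=o_\P(A_N)$, and the theorem follows. \qed

\section{Proof of Theorem \ref{t3}}\label{s3}

We first compare $\Psi_n$ with its linear part.

\begin{lemma}\label{lw}
In Case B the following hold.
\begin{enumerate}
\item[\rm(i)] For all $x$ and all finite $n$,
\[
|\Psi_n(x)-\kappa xw_n(x)|\le c(1+m(x)),\qquad\Psi_n^*(x)\le c\big(|x|w_n(x)+1+m(x)\big).
\]
\item[\rm(ii)] For every $\delta>0$ there is $c_\delta$ such that $m(x)\le\delta|x|w_N(x)+c_\delta$ for all large $N$ and all $|x|\le b_N$.
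\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the last bound in \eqref{g} and Lemma~\ref{lsum} with $F(y)=y^2\wedge|y|^p$.

For (ii), choose $A$ with $\ln(A/2)>2/\delta$. By \eqref{minv}, for large $|x|$ every $j\in(2m(x),Am(x)]$ satisfies $a_j|x|\le1$, and
\[
|x|\sum_{2m(x)<j\le Am(x)}a_j\sim m(x)\ln(A/2).
\]
Also $Am(b_N)\le N$ for large $N$, because $m(b_N)\le N^{1/2+o(1)}$. So $m(x)\le\delta|x|w_N(x)$ for $x_\delta\le|x|\le b_N$, with $x_\delta$ independent of $N$. Take $c_\delta=m(x_\delta)$.
\end{proof}

Let $J$, $\Lambda_N$ and $\Phi_N$ be as in Proposition~\ref{pred}(ii). For large $N$ we have $a_jb_N\le1$ for all $j>J$. Hence
\begin{equation}\label{wJ}
w_N(x)=w_J(x)+\Lambda_N,\qquad|x|\le b_N .
\end{equation}

\noindent{\bf Proof of Theorem \ref{t3}.}
Since $v_N\to\infty$, we have $\sqrt N=o(A_N)$. As $w_N(x)$ is nonincreasing in $|x|$, the definition of $v_N$ gives the key inequality
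\begin{equation}\label{key}
w_N^2(x)U(x)\le v_N,\qquad0\le x\le b_N .
\end{equation}
By \eqref{fel} and a diagonal argument, there is $u_N\to\infty$ with
\begin{equation}\label{uN}
u_N=o(b_N),\qquad U(u_N)\sim U(b_N),\qquad N\E\big[|\eps/u_N|^{3/2};|\eps|>u_N\big]\to0 .
\end{equation}
We check the hypotheses of Lemma~\ref{ltri} with $E_N=[-u_N,u_N]$. The means $\E\Phi_N(\eps)$ are bounded, by \eqref{rem} and $\E\eps=0$.

\noindent{\bf Step 1.} Fix $x_0$ with $U(x_0)>0$. For $x_0\le x\le u_N$, \eqref{key} and the regular variation of $x^2/U(x)$ give
\[
\frac{x^2w_N^2(x)}{A_N^2}\le\frac{x^2}{NU(x)}\le\frac{cu_N^2}{NU(u_N)}\sim\frac{cu_N^2}{b_N^2}\to0 .
\]
For $0\le x\le x_0$ we have $xw_N(x)\le x_0L(N)=o(\sqrt N)$. With Lemma~\ref{lw} and \eqref{wJ}, it follows that
\begin{equation}\label{sup}
\sup_{|x|\le u_N}\big(|x|w_N(x)+m(x)+\Psi_J^*(x)+|\Phi_N(x)|\big)=o(A_N).
\end{equation}

\noindent{\bf Step 2.} Let $|x|>u_N$. Then $w_J(x)+\Lambda_N\le w_N(u_N)$ by \eqref{wJ}, and $1+m(x)\le c\,m(u_N)|x/u_N|^{3/2}$ by Potter's bounds. So Lemma~\ref{lw}(i) gives
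\[
|\Phi_N(x)|\le c\big(u_Nw_N(u_N)+m(u_N)\big)|x/u_N|^{3/2}.
\]
By \eqref{uN} and \eqref{sup}, $N\E[|\Phi_N(\eps)|;|\eps|>u_N]=o(A_N)$.

\noindent{\bf Step 3.} By monotonicity and \eqref{key},
\[
\E[\eps^2w_N^2(\eps);u_N<|\eps|\le b_N]\le w_N^2(u_N)\big(U(b_N)-U(u_N)\big)\le v_N\Big(\frac{U(b_N)}{U(u_N)}-1\Big)=o(v_N).
\]
By Lemma~\ref{lw} and \eqref{wJ}, for each $\delta>0$ and large $N$,
\[
\big\|(\Phi_N(\eps)-\kappa\eps w_N(\eps))1_{\{|\eps|\le u_N\}}\big\|_2\le c\big(\delta v_N^{1/2}+1+c_\delta\big).
\]
Since $v_N\to\infty$ and $\delta$ is arbitrary, $\E[\Phi_N^2(\eps);|\eps|\le u_N]=(\kappa^2+o(1))v_N$.

\noindent{\bf Step 4.} Lemma~\ref{ltri} now gives $A_N^{-1}\cS_{[Nt]}[\Phi_N]\overset{J_1}{\Longrightarrow}|\kappa|W_t$. By \eqref{uN} and \eqref{sup}, $\Xi_N=o_\P(A_N)$. By \eqref{wJ} and \eqref{key},
\[
b_N^2\Lambda_N^2\le b_N^2w_N^2(b_N)\le b_N^2v_N/U(b_N)\sim A_N^2 .
\]
So Propositions~\ref{pmart} and \ref{pred}(ii) give $\max_{k\le N}|S_k-\cS_k[\Phi_N]|=o_\P(A_N)$, which completes the proof. \qed

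\section{Proof of Theorem \ref{t4}}\label{s4}

Note that $\eta_K=\Psi_\infty-\E\Psi_\infty(\eps)$, so $\cS_k[\Psi_\infty]=\sum_{n\le k}\eta_K(\eps_n)$.

\begin{proposition}\label{pL2}
Under the hypotheses of Theorem~\ref{t4}{\rm(i)}, $\Psi_\infty^*(\eps)\in L^2$ and
\[
\max_{k\le N}|T_k-\cS_k[\Psi_\infty]|=o_\P(\sqrt N),\qquad\|T_N-\cS_N[\Psi_\infty]\|_2=o(\sqrt N).
\]
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} In Case A, \eqref{Mt} and $\oH(\infty)<\infty$ give $m(\eps)\in L^2$, and we use \eqref{Psi}. In Case B, letting $n,N\to\infty$ in Lemma~\ref{lw} gives $\Psi_\infty^*(x)\le c(1+|x|w_\infty(x))$. In both cases $\Psi_\infty^*(\eps)\in L^2$, and hence $\Xi_N=o_\P(\sqrt N)$.

In Case A the first estimate is now Proposition~\ref{pred}(i). In Case B, \eqref{wJ} and dominated convergence give
\[
\Lambda_N^2U(b_N)\le\E\big[\eps^2(w_\infty(\eps)-w_J(\eps))^2\big]\to0 .
\]
So $b_N\Lambda_N=o(\sqrt N)$ and $\Lambda_N\max_{k\le N}|V_k|=o_\P(\sqrt N)$. Since $\Psi_J(\eps)\to\Psi_\infty(\eps)$ in $L^2$, \eqref{max} gives $\max_{k\le N}|\cS_k[\Psi_\infty-\Psi_J]|=o_\P(\sqrt N)$. The first estimate then follows from Proposition~\ref{pred}(ii).

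\noindent{\bf Step 2.} We claim that $\sum_jj\|\xi_j(\eps)\|_2^2<\infty$. In Case A, with $q$ as in the proof of Theorem~\ref{t2}, we have $2p<\al<2q$. So \eqref{kar} gives $\|\xi_j(\eps)\|_2^2\le c\rho_j$. In Case B, \eqref{g} and \eqref{fel} give $\|\xi_j(\eps)\|_2^2\le ca_j^2U(1/a_j)$ for large $j$. Keeping only the terms $j\le i\le2j$ in \eqref{v} shows that $\sum_jja_j^2U(1/a_j)<\infty$. This proves the claim.

Grouping the terms by innovation, we get
\[
\|T_N-\cS_N[\Psi_\infty]\|_2^2=\sum_{i=0}^{N-1}\Big\|\sum_{j>i}\xi_j(\eps)\Big\|_2^2+\sum_{i=0}^\infty\Big\|\sum_{j=i+1}^{i+N}\xi_j(\eps)\Big\|_2^2 .
\]
In either sum the $i$th term is at most $\|\Psi_\infty^*(\eps)-\Psi_i^*(\eps)\|_2^2$, which tends to $0$ as $i\to\infty$. So the terms with $i<N$ contribute $o(N)$. By the Cauchy--Schwarz inequality, the others contribute at most
\[
N^2\sum_{j>N}\|\xi_j(\eps)\|_2^2\le N\sum_{j>N}j\|\xi_j(\eps)\|_2^2=o(N).\qedhere
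\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{t4}.}
The variables $d_n=\eta_K(\eps_n)+D_n$ are stationary ergodic martingale differences, and $D_n\in L^2$. Whenever $\theta^2:=\E d_0^2<\infty$, the martingale invariance principle \cite[Theorem 23.1]{Bil} gives
\begin{equation}\label{mclt}
N^{-1/2}\sum_{n=1}^{[Nt]}d_n\overset{J_1}{\Longrightarrow}\theta W_t .
\end{equation}

(i) By Propositions~\ref{pmart} and \ref{pL2}, $\theta$ is finite, $\max_{k\le N}|S_k-\sum_{n\le k}d_n|=o_\P(\sqrt N)$, and $\|S_N-\sum_{n\le N}d_n\|_2=o(\sqrt N)$. Both assertions follow.

(ii) Propositions~\ref{pmart} and \ref{pred}(i) give $S_N=\sum_{n\le N}d_n+o_\P(\sqrt N)$. If $\E\eta_K^2(\eps)<\infty$, then \eqref{mclt} yields the convergence of finite-dimensional distributions, and hence tightness of $S_N/\sqrt N$.

Conversely, suppose that $S_N/\sqrt N$ is tight. Then so is $N^{-1/2}\sum_{n\le N}\eta_K(\eps_n)$. Hence $\inf_N|\E e^{\iota u\eta_K(\eps)/\sqrt N}|^{2N}>0$ for some $u>0$. With $\zeta=\eta_K(\eps_1)-\eta_K(\eps_2)$, this shows that $N\E[1-\cos(u\zeta/\sqrt N)]$ is bounded. Fatou's lemma gives $\E\zeta^2<\infty$, and therefore $\E\eta_K^2(\eps)<\infty$. \qed

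\end{document}
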